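\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathcal T}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\y}{\mathbf y}
\newcommand{\bS}{\mathbf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\ \rule{5pt}{5pt}}
\title{From random cosurfaces to real-time dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Massive covariant stochastic partial differential equations with L\'evy noise are considered in every dimension $d\ge2$. The joint Schwinger functions of the solution and of its exponentials, including Wilson loops and random cosurfaces, continue to real time if and only if the propagating jumps of the noise have all exponential moments. For reflection invariant models they are then vacuum expectation values of bounded operators on a single Krein space. The Minkowski translations also act there by bounded operators and satisfy the spectrum condition. For massive operators without dipoles this solves a problem posed by Gielerak and \L ugiewicz.
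\end{abstract}

\section{Introduction}

Whether a time evolution can be recovered from Euclidean correlation functions depends both on the observables and on positivity. Three cases show what is known.

\medskip\noindent
{\bf Example 1. Reflection positive Wilson loops.}\\
For loop functions with reflection positivity, the Osterwalder--Schrader construction gives a Hilbert space and a positive Hamiltonian \cite{Sei}. Continuation to real time is then a consequence of the spectral theorem.

\medskip\noindent
{\bf Example 2. Moments of fields driven by Poisson noise.}\\
Solutions of covariant equations $\tilde{\mathcal D}\varphi=\eta$ with non-Gaussian noise are in general not reflection positive. Their moments can nevertheless be continued by explicit computation \cite{AIK,AGW1,BGL}. The resulting Wightman functions satisfy the Hilbert space structure condition (HSSC) of Morchio and Strocchi \cite{MS}. This was shown in \cite{AGW2} for scalar and quaternionic models, and it is Theorem~2 of \cite{GL} for covariant operators with distinct masses. The version in \cite{AGW3} allows any massive Green function with simple poles. In these constructions the fields and the translations are obtained only as operators on a dense domain. A general Euclidean framework without positivity is given in \cite{JS}.

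\medskip\noindent
{\bf Example 3. Cosurfaces of the same fields.}\\
Gielerak and \L ugiewicz also construct the variables $e^{iA(\Gamma)}$, where $A$ is a $k$-form component of $\varphi$ and $\Gamma$ is a $k$-cycle \cite[Section 3]{GL}. Their paper ends by asking for substitutes of the Laplace--Fourier property and of the HSSC that would give these variables a real-time dynamics. The argument of Example~1 needs positivity. That of Example~2 treats one moment at a time, whereas $A(\Gamma)$ need not have high moments at all.

\medskip
We extend the two results of Example~2 to the observables of Example~3. Theorem~1 gives a necessary and sufficient condition for the continuation. Theorem~2 gives the Krein space. Its conclusion is of a stronger type than the HSSC, because all the operators are bounded. Theorem~3 applies both results to cosurfaces.

The proof integrates the L\'evy exponent along a complex time contour, in the manner of Schwinger and Keldysh. Near each observable the noise is left as a random variable, so the singularities on $\Gamma$ never have to be continued. The main estimate is multiplicative in the number of observables, and this is what produces bounded operators.

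We know of no earlier continuation of the non-Gaussian cosurface functions. We have not had access to the longer article \cite{GL2}, which \cite{AGW3} cites for the vacuum expectation values of the local field.

\section{Continuation to real time for covariant SPDEs}

Let $d\ge2$, $x=(x^0,\x)$ and $e_0=(1,\mathbf 0)$. Brackets $\la\cdot,\cdot\ra$ are bilinear, and $\la z\ra=(1+|z|^2)^{1/2}$. Let $\eta$ be an $\R^N$-valued white noise on $\R^d$ with law $P$, given by $\E e^{i\eta(F)}=\exp\int\psi(F(x))dx$ and
\[
\psi(y)=i\la b,y\ra-\tfrac12\la y,\Sigma_0y\ra+\int\big(e^{i\la\alpha,y\ra}-1-i\la\alpha,y\ra\big)\lambda(d\alpha).
\]
As in \cite{GL}, we assume $\int|\alpha|^n\lambda(d\alpha)<\infty$ for all $n\ge2$.

Call a measurable $F:\R^d\to\R^N$ \emph{$\eta$-integrable} if $\int\sup_{|s|\le1}|\psi(sF(x))|dx<\infty$. The variables $\eta(F1_{\{|F|\le n,\,|x|\le n\}})$ are then Cauchy in probability, and their limit defines $\eta(F)$ (cf.\ \cite{RR}).

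Let $\mathcal D$ be a real $N\times N$ matrix of differential operators with constant coefficients, of any order. We assume that its Green function $G$ satisfies
\begin{equation}\tag{M}
\hat G(k)=\sum_\nu\frac{Q_\nu(k)}{k^2+m_\nu^2},
\end{equation}
with finitely many distinct masses $m_\nu>0$ and polynomial matrices $Q_\nu$. This is the no-dipole condition of \cite{AGW3}. It holds for the operators in \cite[Theorem 2]{GL} with nonzero masses, and it allows repeated factors in the determinant.

The solution of $\tilde{\mathcal D}\varphi=\eta$, with $\tilde{\mathcal D}$ the transpose, is $\varphi(u)=\eta(G*u)$. Away from the origin $G$ is real analytic and decays exponentially. Let $V\subset\R^N$ be the span of the ranges of the matrices $G(x)$, $x\ne0$. The condition that matters is
\begin{equation}\tag{E}
\int_{|\alpha|>1}e^{\la\alpha,v\ra}\lambda(d\alpha)<\infty\qquad\text{for all }v\in V.
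\end{equation}

Put $O_\ell=(0,\ell)\times\R^{d-1}$. An \emph{insertion} $a=(\ell,F)$ consists of a width $\ell>0$ and an $\eta$-integrable function $F$ with the following property. There are a compact set $K\subset O_\ell$ and a real distribution $u$ supported in $K$ such that $F=G*u$ outside $K$. The variable of the insertion is $X_a=e^{i\eta(F)}$. If $F\in L^2$, we also admit the \emph{field insertion} $X_a=\eta(F)$. Thus $e^{i\varphi(f)}$ and $\varphi(f)$ are included for $f\in C_0^\infty(O_\ell)$. Cosurfaces are treated in Section~4.

The closed forward tube is the additive semigroup
\[
\T=\{\zeta=(z,\w)\in\C\times\C^{d-1}:\ \mathrm{Re}\,z\ge|\mathrm{Im}\,\w|\}.
\]
Its real points are the Euclidean translations with $z\ge0$. The points $(it,\x)$, with $t$ and $\x$ real, are the Minkowski translations. Given widths $\ell_1,\dots,\ell_n$ and \emph{gaps} $\zeta_1,\dots,\zeta_{n-1}\in\T$, put
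\[
\xi_1=0,\qquad \xi_{j+1}=\xi_j+\ell_je_0+\zeta_j .
\]
For real gaps the Schwinger functions are
\begin{equation}\label{S}
S(a_1,\zeta_1,a_2,\dots,\zeta_{n-1},a_n)=\E\prod_{j=1}^nX_{a_j}(\xi_j),
\end{equation}
where $X_a(\xi)$ is formed with $F(\cdot-\xi)$. The product is integrable. Indeed, the parts of the $\eta(F_j)$ that come from their own slabs are independent, and the remaining parts have all moments.

Finally, set
\[
\rho(\zeta)=1\quad(d\ge4),\qquad\rho(\zeta)=\exp|z|^{3/4}\quad(d=2,3).
\]

\medskip\noindent
{\bf Theorem 1 (Existence of real-time functions)}\\
{\it Assume (M). All the functions (\ref{S}) extend holomorphically to the interior of $\T^{n-1}$ if and only if (E) holds. In that case each extension is continuous on $\T^{n-1}$ and is bounded by a constant times $\prod_j\rho(\zeta_j)$. For $d\ge4$ it is therefore a Laplace--Fourier transform,
\begin{equation}\label{LF}
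S=\int e^{\sum_j(-z_jk_j^0+i\w_j\cdot\mathbf k_j)}\,\mathcal W(k_1,\dots,k_{n-1})\,dk ,
\end{equation}
of a tempered distribution $\mathcal W$ supported where $k_j^0\ge|\mathbf k_j|$ for all $j$.}

\medskip
We first set up the continuation. Let $\omega_\nu(p)=(p^2+m_\nu^2)^{1/2}$ for $p\in\R^{d-1}$. A \emph{wave} $y$ is a family of Schwartz amplitudes $y_\nu:\R^{d-1}\to V_{\C}$. It defines the function
\[
y(\zeta)=\sum_\nu\int e^{-z\omega_\nu(p)+i\w\cdot p}y_\nu(p)\,dp,\qquad\zeta\in\T .
\]
The exponential has modulus at most $1$. We use the norm
\[
\|y\|=\sum_\nu\sum_{|\beta|\le n_0}\sup_p\la p\ra^{n_0}|\partial^\beta y_\nu(p)|,
\]
with $n_0$ large and fixed. For a pair $\y=(y^+,y^-)$ we put $\|\y\|=\|y^+\|+\|y^-\|$.

Every insertion has a pair of waves such that
\begin{equation}\label{waves}
F(\ell e_0+\zeta)=y^+(\zeta),\qquad F(-\zeta)=y^-(\zeta)\qquad\text{for real }\zeta\in\T .
\end{equation}
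To see this, recall that the Green function of $-\Delta+m^2$ has spatial Fourier transform $e^{-\omega|x^0|}/2\omega$. The set $K$ has positive distance from the faces of $O_\ell$, so the amplitudes obtained from (M) are Schwartz functions. They may be projected onto $V_{\C}$, because $G*u$ takes values in $V$ outside $K$.

Assume (E), and take any widths $\ell_j$, pairs $\y_j$ and gaps $\zeta_j\in\T$. For $0\le j\le n$ put
\[
Z_j(x)=\sum_{k\le j}y_k^+(x-\xi_k-\ell_ke_0)+\sum_{k>j}y_k^-(\xi_k-x).
\]
For $x\in O_{\ell_j}$, let $Y_j(x)$ be the sum $Z_j(\xi_j+x)$ with the term $k=j$ left out. Put $Y_j=0$ elsewhere. Define
\begin{align*}
I={}&\sum_{j=1}^{n-1}z_j\int_0^1d\theta\int d\x\;\psi\big(Z_j(\xi_j+\ell_je_0+\theta\zeta_j+(0,\x))\big)\\
&+\int_{x^0<0}\psi(Z_0(x))\,dx+\int_{x^0>0}\psi\big(Z_n(\xi_n+\ell_ne_0+x)\big)dx ,
\end{align*}
\begin{equation}\label{bS}
\bS=e^{I}\;e^{i\eta(Y_1)}\otimes\dots\otimes e^{i\eta(Y_n)}\in L^2(P)^{\otimes n}.
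\end{equation}
Every wave in these formulas is evaluated at a point of $\T$.

\medskip\noindent
{\bf Proposition 1}\\
{\it Assume (M) and (E). The vector $\bS$ is continuous on $\T^{n-1}$ and holomorphic in its interior. It is entire in the $\y_j$. There is a function $M(\ell,r)$, independent of $n$, such that
\begin{equation}\label{main}
\|\bS\|\le\prod_{k=1}^nM(\ell_k,r_k)\prod_{j=1}^{n-1}\rho(\zeta_j)\qquad\text{whenever }\|\y_k\|\le r_k .
\end{equation}}

Two lemmas are needed. Put $\gamma=(d-1)/2$ and $\mu=\frac12\min m_\nu$. Let $D_{jk}=D_{kj}$ be the total width of the slabs with index strictly between $j$ and $k$, so that $D_{jk}=0$ for $|j-k|\le1$. Put
\[
R_j=\sum_ke^{-\mu D_{jk}}r_k .
\]
Constants $C$ below depend only on the model.

\medskip\noindent
{\bf Lemma 1}\\
{\it For $\zeta\in\T$ and $L\ge0$, the function $\x\mapsto y(\zeta+Le_0+(0,\x))$ is bounded by $Ce^{-\mu L}\la z\ra^{-\gamma}\|y\|$. Its $L^2$ norm and the modulus of its integral are at most $Ce^{-\mu L}\|y\|$.}

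\medskip\noindent
{\bf Proof:} The last two bounds follow from Plancherel's theorem and from evaluation at $p=0$.

For the first, fix a mass $m$. Write $z=s+it$ and $\phi(p)=(s+L)\omega+\mathrm{Im}\,\w\cdot p$. Since $|\mathrm{Im}\,\w|\le s$ and $\omega-|p|\ge m^2/2\omega$, we have $\phi\ge Lm+sm^2/2\omega$. Each derivative of $\phi$ of positive order is $O(s+L)$. Hence
\[
|\partial^\beta e^{-\phi}|\le C_\beta\la p\ra^{|\beta|+\gamma}(1+s)^{-\gamma}e^{-\mu L}.
\]
The Klein--Gordon decay estimate \cite[\S7.2]{Ho} bounds $|\int e^{-it\omega+i\x\cdot p}h(p)dp|$, uniformly in $\x$, by $\la t\ra^{-\gamma}$ times a Schwartz norm of $h$. Apply it to $h=e^{-\phi}y_\nu$ and take $n_0$ large.\qed

\medskip\noindent
{\bf Lemma 2}\\
{\it Let $B\ge0$, with $B(0)=0$ and $B(R)/R$ nondecreasing. There is a function $M$, depending only on $B$ and $\mu$, such that $\sum_jB(R_j)\le\sum_k\log M(\ell_k,r_k)$.}

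\medskip\noindent
{\bf Proof:} Put $\hat\ell_k=\min(\ell_k,1)$ and $\kappa_{jk}=e^{-\mu D_{jk}/2}$. For fixed $j$, the intervals $(D_{jk},D_{jk}+\hat\ell_k)$ with $k>j$ are disjoint, and so are those with $k<j$. Comparison with $\int_0^\infty e^{-\mu s/2}ds$ gives $\sum_k\hat\ell_k\kappa_{jk}\le C$. Therefore $R_j\le C\max_k\kappa_{jk}r_k/\hat\ell_k$.

Put $B_k=B(Cr_k/\hat\ell_k)$. Since $B(\kappa R)\le\kappa B(R)$ for $\kappa\le1$, we get $B(R_j)\le\sum_k\kappa_{jk}B_k$. Now use $B_k\le\hat\ell_jB_k^2/\hat\ell_k+\hat\ell_k/\hat\ell_j$. Sum the first term over $j$ and the second over $k$. This gives
\[
\sum_jB(R_j)\le C\sum_k(1+B_k^2)/\hat\ell_k .\qed
\]

\noindent
{\bf Proof of Proposition 1:} By (E), $\psi$ is entire on $V_{\C}$. There it has the form
\[
\psi(y)=i\la b,y\ra-\tfrac12\la y,\Sigma y\ra+\psi_3(y),\qquad|\psi_3(y)|\le|y|^3\Psi(|y|),
\]
where $\Sigma$ is the covariance of the noise and $\Psi$ is finite and increasing. For $V_{\C}$-valued $Y,Y'\in L^1\cap L^\infty$,
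\begin{equation}\label{ip}
\E\,\overline{e^{i\eta(Y')}}e^{i\eta(Y)}=\exp\int\psi(Y-\overline{Y'})\,dx .
\end{equation}
So $Y\mapsto e^{i\eta(Y)}$ is holomorphic with values in $L^2(P)$. As a Schwartz function of $\x$, a wave is continuous in $\zeta\in\T$ and holomorphic in the interior, and it decays exponentially in $L$. This proves the continuity and holomorphy of $\bS$.

For the estimate put
\[
g(r)=\int_{-r/2}^{r/2}\la s\ra^{-\gamma}ds,\qquad B_0(R)=C\big(R+R^2+R^3\Psi(CR)\big).
\]
The function $g$ is increasing, concave and subadditive. For all $c,z\in\C$,
\begin{equation}\label{g}
|z|\int_0^1\la c+\theta z\ra^{-\gamma}d\theta\le g(|z|),\qquad|z|\la z\ra^{-\gamma}\le g(|z|).
\end{equation}

\emph{Slabs and ends.} In slab $j$, the wave from $k\ne j$ has crossed a width of at least $D_{jk}$, plus the distance to the nearer face of slab $j$. By Lemma~1, the quantities $\|Y_j\|_\infty$, $\|Y_j\|_2$ and $|\int Y_j|$ are at most $CR_j$. Then (\ref{ip}) gives $\log\|e^{i\eta(Y_j)}\|\le B_0(R_j)$. In the same way the two end terms of $I$ are bounded by $B_0(R_1)$ and $B_0(R_n)$.

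\emph{Linear and cubic terms in gap $j$.} The $\x$-integral of the linear term evaluates the amplitudes at $p=0$. Since $|z\int_0^1e^{-\theta zm}d\theta|\le2/m$, this term is at most $CR_j$.

At the parameter value $\theta$, Lemma~1 gives
\[
\|Z_j\|_2\le CR_j,\qquad\|Z_j\|_\infty\le C\sum_ke^{-\mu D_{jk}}r_k\la c_k\pm\theta z_j\ra^{-\gamma},
\]
with $c_k$ independent of $\theta$. We have $\int|\psi_3(Z_j)|d\x\le\|Z_j\|_\infty\|Z_j\|_2^2\,\Psi(CR_j)$. By (\ref{g}), the cubic term is at most $g(|z_j|)B_0(R_j)$.

\emph{Quadratic terms.} Expand $\la Z_j,\Sigma Z_j\ra$ into pairs of amplitudes, labelled $(k,\nu)$ and $(k',\nu')$, and integrate over $\x$. There are three cases.

(a) Both slabs lie on the same side of the gap. The momenta are opposite, so $\w_j$ drops out. The $\theta$-integral, multiplied by $z_j$, equals
\[
\frac{1-e^{-z_j(\omega_\nu+\omega_{\nu'})}}{\omega_\nu+\omega_{\nu'}},
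\]
which is bounded.

(b) The slabs lie on opposite sides and $\nu\ne\nu'$. The momenta are equal, and the corresponding factor is
\[
e^{i\w_j\cdot p}\,\frac{e^{-z_j\omega_{\nu'}}-e^{-z_j\omega_\nu}}{\omega_\nu-\omega_{\nu'}} .
\]
Its modulus is at most $C\la p\ra$, because the masses are distinct. The other propagation factors have modulus at most $e^{-\mu D_{jk}}$ and $e^{-\mu D_{jk'}}$. So cases (a) and (b) together contribute at most $CR_j^2$.

(c) We have $k\le j<k'$ and $\nu=\nu'$. The integrand does not depend on $\theta$. Up to a constant, the term equals
\[
z_j\,h\big(\zeta_k+\dots+\zeta_{k'-1}+D_{kk'}e_0\big),
\]
where $h$ is the scalar wave of mass $m_\nu$ with amplitude $\la y^+_{k,\nu},\Sigma y^-_{k',\nu}\ra$. The value of $h$ is the same for every gap between $k$ and $k'$, so we sum over these gaps before estimating. With $z=z_k+\dots+z_{k'-1}$, Lemma~1 and (\ref{g}) bound the sum by
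\[
C|z|\la z\ra^{-\gamma}e^{-\mu D_{kk'}}r_kr_{k'}\le C\sum_{j=k}^{k'-1}g(|z_j|)\,e^{-\mu D_{jk}}r_k\,e^{-\mu D_{jk'}}r_{k'} .
\]
Here we used $D_{kk'}\ge D_{jk}+D_{jk'}$. Summation over $k$ and $k'$ gives $C\sum_jg(|z_j|)R_j^2$.

Altogether, with $z_n=0$,
\[
\log\|\bS\|\le C\sum_{j=1}^n\big(1+g(|z_j|)\big)B_0(R_j).
\]
For $d\ge4$ the function $g$ is bounded. In every dimension $g(r)\le Cr^{1/2}$, so Young's inequality gives $Cg(|z|)B_0\le|z|^{3/4}+C'B_0^3$. Lemma~2, applied to a multiple of $B_0+B_0^3$, now gives (\ref{main}).\qed

\medskip\noindent
{\bf Proof of Theorem 1:} \emph{Sufficiency.} For an exponential insertion put $\chi_a=e^{i\eta(F1_{O_\ell})}$, a unit vector of $L^2(P)$. Let the gaps be real. The noises in the $n$ slabs and in their complement are independent, and the complement contributes $e^I$. By (\ref{waves}) and translation invariance,
\begin{equation}\label{pair}
S(a_1,\zeta_1,\dots,a_n)=\la\chi_{a_1}\otimes\dots\otimes\chi_{a_n},\bS\ra ,
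\end{equation}
where the pairing is the expectation of the product. Proposition~1 gives the extension and its bound.

A field insertion is $-i\partial_se^{i\eta(sF)}$ at $s=0$. The vector $\chi_{(\ell,sF)}$ is $C^1$ in $s$, and $\bS$ is entire in the pair $s\y$. Differentiating (\ref{pair}) and using Cauchy's inequalities covers this case. Formula (\ref{LF}) is the standard representation of a polynomially bounded holomorphic function in the tube over a cone \cite[\S12]{Vl}.

\emph{Necessity.} Let $N'=\dim V>0$. Let $u$ run through the real test functions supported in a given open slab that avoids the origin. Then $(G*u)(0)$ runs through all of $V$, because $G$ is analytic on the connected set $\R^d\setminus\{0\}$. So does $\partial_0(G*u)(0)$. Indeed, a linear functional that annihilates $\partial_0G$ off the origin also annihilates $G$ there, since $G$ decays.

We can therefore choose test functions $u_1,\dots,u_{N'+1}$, with $u_i$ supported in $-3i<x^0<-3i+1$, such that
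\[
f(t,x)=\sum_{i=1}^{N'+1}(G*u_i)(x+t_ie_0),\qquad t=(t_1,\dots,t_{N'}),\quad t_{N'+1}=0,
\]
satisfies $f(0,0)=0$ and has an invertible differential $d_tf(0,0):\R^{N'}\to V$.

By (\ref{waves}), $f(t,\sigma e_0)$ is holomorphic on
\[
\mathcal U=\{|t_i|<\tfrac12\text{ for all }i,\ \mathrm{Re}\,\sigma>-\tfrac12\},
\]
and it tends to $0$ as $\sigma\to+\infty$, uniformly in $t$. The map $t\mapsto f(t,0)$ has a holomorphic inverse $t(y)$ on a ball $|y|<c$ of $V_{\C}$, and this inverse is real on $V$.

Fix $\Lambda>0$ and a unit vector $v\in V$. For real arguments put
\[
Z(t)=\E e^{i\eta(\Lambda f(t,\cdot))},\qquad H(t,x)=Z(t)\,(\partial_v\psi)(\Lambda f(t,x)).
\]
By hypothesis $Z$ is holomorphic for $|t_i|<\frac12$, and it has no real zeros.

We claim that $H(t,\sigma e_0)$ extends holomorphically to $\mathcal U$. Cutting off a fundamental solution of $\Delta^k$ with $2k>d$, write $\delta=\Delta^kg_1+g_2$. Here $g_1,g_2$ are continuous and have compact support in $|x|<\frac12$. Each $vg_i$ defines a field insertion, since $vg_i=G*\mathcal D(vg_i)$. Differentiation of the characteristic functional gives
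\[
H_i(t,x):=\int H(t,x+x')g_i(x')\,dx'=i\,\E\Big[e^{i\eta(\Lambda f(t,\cdot))}\,\eta\big(vg_i(\cdot-x)\big)\Big].
\]
This is a Schwinger function, and for $(t,\sigma)\in\mathcal U$ and $x=\sigma e_0$ all its gaps are interior points of $\T$. Since $H=\Delta_x^kH_1+H_2$, the claim follows.

Take first $\Lambda=1$. The identity $\partial_v\psi(y)=H(t(y),0)/Z(t(y))$ shows that $\partial_v\psi|_V$ extends holomorphically to a neighbourhood of $0$ in $V_{\C}$.

For general $\Lambda$ and $|s|<c\Lambda$, put $t_s=t(sv/\Lambda)$ and
\[
Q(s,\sigma)=H(t_s,\sigma e_0)/Z(t_s).
\]
This function is meromorphic in $s$, and the zeros of its denominator do not depend on $\sigma$. For real $s$ and $\sigma$ it equals $(\partial_v\psi)(\Lambda f(t_s,\sigma e_0))$. On any smaller disc, the last expression is holomorphic in $s$ once $\sigma$ is large. So the principal part of $Q$ at each zero of $Z(t_s)$ vanishes for large real $\sigma$. Its coefficients are holomorphic in $\sigma$, so it also vanishes at $\sigma=0$.

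Thus $Q(s,0)=\frac d{ds}\psi(sv)$ extends holomorphically to $|s|<c\Lambda$. Since $\Lambda$ is arbitrary, it is entire. Now $-\frac{d^2}{ds^2}\psi(sv)-\la v,\Sigma_0v\ra$ is the Fourier transform of the image of the finite measure $\la\alpha,v\ra^2\lambda(d\alpha)$ under $\alpha\mapsto\la\alpha,v\ra$. A finite positive measure with an entire Fourier transform has all exponential moments \cite[Theorem 7.1.1]{Lu}. This proves (E).\qed

\medskip\noindent
{\bf Remark}\\
{\it For $d=2$ the growth cannot be made polynomial. Take $\mathcal D=-\Delta+m^2$, Gaussian noise, and two insertions with $y_1^+(0)y_2^-(0)\ne0$, the amplitudes being evaluated at $p=0$. At the gap $(it,0)$ all contributions to $\log S$ are bounded except the one in case (c). By stationary phase, that one is $ct^{1/2}e^{-imt}+o(t^{1/2})$ with $c\ne0$.}

\section{Krein space structure}

A Hermitian form requires a time reflection. We assume that there are real matrices $\Pi,\Pi'$, with $\Pi$ an orthogonal involution, such that
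\begin{equation}\tag{R}
\psi\circ\Pi=\psi,\qquad\Pi\,G(-x^0,\x)=G(x)\,\Pi' .
\end{equation}
This holds whenever $\mathcal D$ and $\eta$ are covariant under $O(d)$. It does not involve any positivity.

Reflection of the noise in the plane $x^0=\ell/2$, followed by complex conjugation, is an antiunitary operator $\Theta_\ell$ on $L^2(P)$. Define $a^*$ by $X_{a^*}=\Theta_\ell X_a$. For an exponential insertion this means
\[
F^*(x)=-\Pi F(\ell-x^0,\x),\qquad\chi_{a^*}=\Theta_\ell\chi_a .
\]
The amplitudes of $a^*$ are $(\y^*)^\pm_\nu=-\Pi\,\overline{y^\mp_\nu}$, so $\y\mapsto\y^*$ is antilinear and isometric. Put $\zeta^*=(\bar z,-\bar\w)$. By (R) and uniqueness of analytic continuation,
\begin{equation}\label{herm}
\overline{S(a_1,\zeta_1,\dots,\zeta_{n-1},a_n)}=S(a_n^*,\zeta_{n-1}^*,\dots,\zeta_1^*,a_1^*).
\end{equation}

\medskip\noindent
{\bf Theorem 2 (Krein space realization by bounded operators)}\\
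{\it Assume (M), (E) and (R). There are a separable Hilbert space $\mathcal K$ and a self-adjoint unitary $J$ on it, with form $[\cdot,\cdot]=(\cdot,J\cdot)$. There are also a vector $\Omega$ with $[\Omega,\Omega]=1$, bounded operators $U(\zeta)$ for $\zeta\in\T$, and bounded operators $W(a)$ for all insertions $a$. They have the following properties.
\begin{enumerate}
\item For all insertions and all gaps in $\T$,
\[
S(a_1,\zeta_1,\dots,a_n)=[\Omega,W(a_1)U(\zeta_1)\cdots U(\zeta_{n-1})W(a_n)\Omega].
\]
The vector $\Omega$ is cyclic for the operators $U$ and $W$.
\item $U$ is a strongly continuous semigroup, holomorphic in the interior of $\T$. It fixes $\Omega$, and
\[
\|U(\zeta)\|\le\sigma(\zeta):=(1+|\zeta|)^{d+1}\rho(\zeta).
\]
The $J$-adjoints of $U(\zeta)$ and $W(a)$ are $U(\zeta^*)$ and $W(a^*)$.
\item $U(it,\x)$ is a $J$-unitary representation of the Minkowski translations. For every real $\mathbf v$ with $|\mathbf v|\le1$ we have $U(z,iz\mathbf v)=e^{-zH_{\mathbf v}}$, and the spectrum of $H_{\mathbf v}$ lies in $[0,\infty)$.
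\end{enumerate}}

The idea is to turn (\ref{main}) into a Hilbert--Schmidt bound by means of Cauchy's formula. The last step uses a known lifting lemma \cite{DLS}, whose short proof we include. For the general theory of invariant Hermitian kernels see \cite{CG}.

\medskip\noindent
{\bf Lemma 3}\\
{\it Let $T=T^*$, $A$ and $A^+$ be bounded operators on a Hilbert space, with $A^*T=TA^+$. Then $A^*|T|A\le\|A\|\,\|A^+\|\,|T|$.}

\medskip\noindent
{\bf Proof:} We have
\[
(A^*|T|A)^2\le\|A\|^2A^*T^2A=\|A\|^2\,TA^+(A^+)^*T\le\|A\|^2\|A^+\|^2T^2 .
\]
The square root is operator monotone.\qed

\medskip\noindent
{\bf Proof of Theorem 2:} Until Step 5 all insertions are exponential.

\emph{Step 1: Cauchy's formula for the waves.} Let $\mathcal B$ be the completion of the space of pairs $\y$ in the norm $\|\cdot\|$. By (\ref{main}) and Cauchy's inequalities, $\bS$ is Lipschitz on bounded sets of pairs, locally uniformly in the gaps. It therefore extends to $\mathcal B^n$, and Proposition~1 remains true.

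Let $h_1,h_2,\dots$ be the Hermite basis of the Schwartz space of pairs, ordered by degree. Put $\mathbf e_l=h_l/(2l^2\|h_l\|)$, so that $\sum_l\|\mathbf e_l\|<1$. Hermite coefficients decay rapidly and $\|h_l\|$ grows polynomially. Hence each Schwartz pair is $\y=\sum_lc_l\mathbf e_l$ with $\sum_l|c_l|<\infty$.

Let $d\vartheta$ be Haar measure on the sequences $\vartheta=(\vartheta_l)$ with $|\vartheta_l|=1$. For an integer $q>\sup_l|c_l|$ put
\[
\y_q(\vartheta)=q\sum_l\vartheta_l\mathbf e_l,\qquad k_{\y,q}(\vartheta)=\prod_l(1-c_l\bar\vartheta_l/q)^{-1}.
\]
Then $\|\y_q(\vartheta)\|\le q$, and the product converges uniformly. Let $f$ be an entire function on $\mathcal B$ that is bounded on bounded sets. Cauchy's formula in finitely many coordinates, followed by dominated convergence, gives
\begin{equation}\label{cauchy}
f(\y)=\int k_{\y,q}(\vartheta)f(\y_q(\vartheta))\,d\vartheta,\qquad
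f(\y^*)=\int\overline{k_{\y,q}(\vartheta)}f(\y_q(\vartheta)^*)\,d\vartheta .
\end{equation}

\emph{Step 2: a bounded form.} Let $\Xi$ be the set of points $(\ell,q,\zeta,\vartheta)$, where $\ell>0$ is rational, $q\ge1$ is an integer and $\zeta\in\T$. Give $\Xi$ the product of counting, Lebesgue and Haar measures. Choose weights $\beta_{\ell,q}>0$ such that
\begin{equation}\label{beta}
\sum_{\ell,q}M(\ell,q)^2\beta_{\ell,q}^{-2}\int_\T(1+|\zeta|)^{-2d-2}d\zeta\le\tfrac14 .
\end{equation}
Let $\mathcal L$ be the Hilbert space of functions $f:\Xi\to L^2(P)$ with
\[
\|f\|^2=\int_\Xi\beta_{\ell,q}^2\,\sigma(\zeta)^2\,\|f(\ell,q,\zeta,\vartheta)\|^2<\infty .
\]
Let $\mathcal H=\bigoplus_{n\ge0}\mathcal L^{\otimes n}$ be the full Fock space, with vacuum $\Omega$.

From $m$ left points and $n$ right points of $\Xi$ we build a chain of $m+n$ slabs.
\begin{itemize}
\item The left points come first, in reverse order. Each gives a slab of width $\ell$ with pair $\y_q(\vartheta)^*$, followed by the gap $\zeta^*$.
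\item The right points follow in their own order. Each gives the gap $\zeta$, followed by a slab of width $\ell$ with pair $\y_q(\vartheta)$.
\item The two gaps that meet in the middle are added. A gap at an end of the chain is dropped.
\end{itemize}
Let $\bS$ be the vector (\ref{bS}) of this chain. For $f'\in\mathcal L^{\otimes m}$ and $f\in\mathcal L^{\otimes n}$ define
\[
[f',f]=\int_{\Xi^{m+n}}\la\Theta f'\otimes f,\bS\ra,\qquad[\Omega,\Omega]=1 .
\]
Here $\Theta$ applies $\Theta_\ell$ in each factor and reverses the order of the factors.

The function $\rho\ge1$ is submultiplicative. So (\ref{main}) bounds $\|\bS\|$ by the product of $M(\ell,q)\rho(\zeta)$ over all $m+n$ points. The Schwarz inequality and (\ref{beta}) give
\[
|[f',f]|\le2^{-m-n}\|f'\|\,\|f\| .
\]
Hence $[\cdot,\cdot]$ is a bounded sesquilinear form on $\mathcal H$.

\emph{Step 3: the vectors.} Given $a=(\ell,F)$, choose $\delta>0$ such that $\ell-\delta$ is rational and $K\subset\{x^0>\delta\}$. Then $a^\circ=(\ell-\delta,F(\cdot+\delta e_0))$ is an insertion. Replacing $a$ by $a^\circ$ and adding $\delta e_0$ to the preceding gap does not change $S$. Let $\y^\circ$ be the pair of $a^\circ$, and choose $q$ for it as in Step~1.

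The ball in $\C^d$ with centre $\delta e_0$ and radius $\delta/2$ lies in the interior of $\T$. Let $\pi_\delta$ be its normalized indicator function. For $\zeta\in\T$, let $\Phi(\zeta,a)\in\mathcal L$ be the function that equals
\[
\pi_\delta(\zeta'-\zeta)\,k_{\y^\circ,q}(\vartheta)\,\chi_{a^\circ}
\]
at the point $(\ell-\delta,q,\zeta',\vartheta)$ and vanishes for all other values of the first two coordinates.

For a word $w=(\zeta_1,a_1,\dots,\zeta_n,a_n)$ put $\Phi(w)=\bigotimes_j\Phi(\zeta_j,a_j)$. The mean value property in each gap, together with (\ref{cauchy}) and (\ref{pair}), gives
\begin{equation}\label{gram}
[\Phi(w'),\Phi(w)]=S(a_m'^*,\zeta_m'^*,\dots,a_1'^*,\ \zeta_1'^*+\zeta_1,\ a_1,\dots,\zeta_n,a_n).
\end{equation}
If one word is empty, the middle gap is dropped.

Let $\mathcal H_0$ be the closed span of $\Omega$ and of all the $\Phi(w)$, taken with all admissible choices of $\delta$ and $q$. By (\ref{herm}) and (\ref{gram}), the form is Hermitian on $\mathcal H_0$. So it equals $(\cdot,T\cdot)$ for a bounded self-adjoint operator $T$ on $\mathcal H_0$.

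\emph{Step 4: the operators.} Let $W(a)$ be left tensor multiplication by $\Phi(0,a)$. It is bounded. Let $U(\zeta)$ fix $\Omega$ and translate the $\T$-variable of the first tensor factor by $\zeta$, with extension by zero. Since $\sigma$ is submultiplicative, $U$ is a strongly continuous semigroup with $\|U(\zeta)\|\le\sigma(\zeta)$.

Both operators map word vectors to word vectors, so they preserve $\mathcal H_0$. By (\ref{gram}), their adjoints for the form are $W(a^*)$ and $U(\zeta^*)$.

Let $\mathcal K$ be the completion of $\mathcal H_0/\ker T$ in the norm $\||T|^{1/2}\cdot\|$, and put $J=\mathrm{sign}\,T$. By Lemma~3, $W(a)$ and $U(\zeta)$ induce bounded operators on $\mathcal K$. The bound on $U$ is preserved, because $\sigma(\zeta^*)=\sigma(\zeta)$. By (\ref{gram}), the induced operators do not depend on the choices of $\delta$ and $q$.

Strong continuity passes to $\mathcal K$ by density. The function $U$ is locally bounded, and its matrix elements between word vectors are holomorphic. So $U$ is holomorphic in the interior of $\T$. This proves 1 and 2 for exponential insertions.

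\emph{Step 5: field insertions.} Let $F\in L^2$. One choice of $\delta$ and $q$ serves for all the insertions $(\ell,sF)$ with $|s|\le1$. Then $s\mapsto\Phi(0,(\ell,sF))$ is $C^1$ in $\mathcal L$, and the same holds for $F^*$. By Lemma~3, $W(\ell,sF)$ is $C^1$ in the operator norm of $\mathcal K$. We assign to the field insertion $-i$ times its derivative at $s=0$. Statements 1 and 2 follow by differentiation.

\emph{Step 6: the spectrum.} We have $(it,\x)^*=-(it,\x)$, so $U(it,\x)$ is $J$-unitary.

For $\mathrm{Re}\,z\ge0$ the point $(z,iz\mathbf v)$ lies in $\T$. The semigroup $z\mapsto U(z,iz\mathbf v)$ is holomorphic for $\mathrm{Re}\,z>0$. When $|\mathbf v|=1$, this follows by a strong limit from the case $|\mathbf v|<1$. Let $-H_{\mathbf v}$ be its generator.

Given $\kappa\in\C\setminus[0,\infty)$, there is a ray in $\mathrm{Re}\,z>0$, issuing from $0$, on which $\mathrm{Re}(\kappa z)<0$. Since $\sigma$ grows subexponentially, the integral $\int e^{\kappa z}U(z,iz\mathbf v)\,dz$ converges along this ray. It equals $(H_{\mathbf v}-\kappa)^{-1}$.\qed

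\medskip\noindent
{\bf Remark}\\
{\it Condition (R) is used only for the Hermitian structure. Without it, Steps 1--3 with no left points define a bounded linear functional on $\mathcal H$. The operators of Step 4 are still bounded, and $S=(\Omega',W(a_1)U(\zeta_1)\cdots W(a_n)\Omega)$ for a fixed $\Omega'\in\mathcal H$. This covers the models that are covariant only under $SO(d)$.}

\section{Random cosurfaces}

Let some components of $\varphi$ form a $k$-form $A$, with $k<d$. Let $\Gamma$ be a compact, piecewise $C^1$ $k$-chain, and let $u_\Gamma$ be the current of integration over $\Gamma$ in these components. Put $F_\Gamma=G*u_\Gamma$ off the Lebesgue null set $\Gamma$. If $F_\Gamma$ is $\eta$-integrable, define $A(\Gamma)=\eta(F_\Gamma)$ and
\[
S(\Gamma_1,\dots,\Gamma_n)=\E\prod_je^{iA(\Gamma_j)} .
\]
For Poisson noise these are the cosurface functions of \cite[Section 3]{GL}. The following elementary fact shows that no condition on the singularity of $G$ is needed when the intensity is finite.

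\medskip\noindent
{\bf Proposition 2}\\
{\it Assume (M), and let $\psi(y)=\int(e^{i\la\alpha,y\ra}-1)\lambda(d\alpha)$ with $\lambda$ finite. Then every $F_\Gamma$ is $\eta$-integrable. If $u^\epsilon_\Gamma$ is a mollification of $u_\Gamma$ at scale $\epsilon$, then $e^{i\varphi(u^\epsilon_\Gamma)}\to e^{iA(\Gamma)}$ in $L^p$ for all $p<\infty$.}

\medskip\noindent
{\bf Proof:} We have $|\psi(y)|\le C\min(1,|y|)$. The functions $F_\Gamma$ and $F^\epsilon=G*u^\epsilon_\Gamma$ decay exponentially outside a fixed compact set, uniformly for $\epsilon\le1$. This gives the $\eta$-integrability.

Moreover $F^\epsilon\to F_\Gamma$ off $\Gamma$. By dominated convergence, $\int\psi(s(F^\epsilon-F_\Gamma))dx\to0$ for every real $s$. So $\eta(F^\epsilon)\to\eta(F_\Gamma)$ in probability, and the exponentials are bounded.\qed

\medskip\noindent
{\bf Theorem 3 (Real-time dynamics of cosurfaces)}\\
{\it Assume (M) and (E). Let $s_0<\dots<s_n$, and let $\Gamma_j\subset\{s_{j-1}<x^0<s_j\}$ be chains with $\eta$-integrable $F_{\Gamma_j}$. Then the function
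\[
S(\Gamma_1+x_1,\dots,\Gamma_n+x_n),\qquad x_1^0\le\dots\le x_n^0,
\]
extends to all complex $x_j$ with $x_{j+1}-x_j\in\T$. The extension is continuous, and holomorphic in the interior. For $d\ge4$ it has the Laplace--Fourier property (\ref{LF}).

If (R) also holds, each $\Gamma_j$ with its slab defines a bounded operator $W_j$ on the Krein space of Theorem~2. At Minkowski points $x_j=(it_j,\x_j)$ the extension equals
\[
[\Omega,W_1(x_1)\cdots W_n(x_n)\Omega],\qquad W_j(x)=U(x)W_jU(x)^{-1}.
\]}

\noindent
{\bf Proof:} The pair $a_j=(s_j-s_{j-1},F_{\Gamma_j}(\cdot+s_{j-1}e_0))$ is an insertion. The function in question is (\ref{S}) with $\zeta_j=x_{j+1}-x_j$. Apply Theorems~1 and~2 with $W_j=W(a_j)$, and use $U(x)\Omega=\Omega$.\qed

\medskip
Theorem~1 is thus the substitute for the Laplace--Fourier property asked for in \cite{GL}. The Hilbert norm of $\mathcal K$, which majorizes the form on all cosurface vectors at once, is the substitute for the HSSC. The group $U(it,\x)$ is the real-time dynamics.

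\medskip\noindent
{\bf Remark}\\
{\it Each operator $W(a)$ carries a Euclidean slab of positive, though arbitrarily small, margin around its cosurface. We do not construct operators without this margin. We also do not treat Lorentz boosts or spacelike commutativity for the cosurface operators, nor zero masses or multiple poles. The results of Example~2 on fields smeared with Minkowski test functions need only moments of $\lambda$, and they are not superseded by Theorem~2.}

\end{document}
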